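\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,thmtools,thm-restate,hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\eub}[1]{\underline{E}#1}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Flex}{Flex}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\title{$L^2$-torsion of automorphisms via $L^2$-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

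\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hughes and L\"uck which computes the $L^2$-torsion of
automorphisms of one-ended relatively hyperbolic groups from the JSJ decomposition. We show that
the $L^2$-torsion of an automorphism of a group with a finite classifying space for proper
actions is always defined, and that it depends only on the induced action on $L^2$-homology. No
determinant class hypothesis and no simple homotopy theory is needed. We also shorten the proof
of their combination formula for groups.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is a simpler proof of the main theorem of Hughes and L\"uck~\cite{HL}
on the $L^2$-torsion of group automorphisms. We begin by recalling the invariant and what makes
it awkward to handle.

Let $G$ be a group with a finite model $X$ for the classifying space $\eub{G}$ for proper
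actions. Let $\Phi$ be an automorphism of $G$ and put $\Gamma=G\rtimes_\Phi\IZ$. The two-sided
mapping telescope of a cellular $\Phi$-equivariant map $X\to X$ is a finite model for
$\eub{\Gamma}$. If it is $\det$-$L^2$-acyclic, then $\Phi$ is called \emph{$\det$-finite}, and
$\rho^{(2)}(\Phi)$ is defined to be the $L^2$-torsion of the telescope. For a pseudo-Anosov
automorphism of a surface group, this is $-1/6\pi$ times the hyperbolic volume of the mapping
torus~\cite{LS}.

There are two difficulties. Certain Fuglede--Kadison determinants must be non-zero, and the
result must not depend on the cell structure. Both are usually settled by the Determinant
Conjecture. It is not a hypothesis of the following theorem, and a counterexample to the general
conjecture has recently been announced~\cite{OAI}.

\begin{restatable*}[Hughes--L\"uck]{theorem}{thmMain}\label{the:main}
Let $G$ be hyperbolic and one-ended relative to a finite collection $\calp$ of virtually
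polycyclic groups. Then every $\Phi\in\calk(\calt_G)$ is $\det$-finite and satisfies
\[
\rho^{(2)}(\Phi)=\sum_{v\in\Flex(G)}\rho^{(2)}(G_v\rtimes_{\Phi_v}\IZ).
\]
\end{restatable*}

Here $\calt_G$ is the canonical JSJ tree, and $\calk(\calt_G)$ is the finite index subgroup of
$\Aut(G;\calp)$ which acts trivially on the graph $G\backslash\calt_G$. The sum runs over the
flexible vertices of this graph, and $\Phi_v$ is the induced automorphism of $G_v$.

Our proof treats $\rho^{(2)}(\Phi)$ as a Lefschetz number. The generator of $\Gamma/G$ acts by
an operator $T$ on the reduced homology $H_n^{(2)}(G;\ell^2\Gamma)$, and this action determines
the torsion.

\begin{restatable*}[Homological formula]{theorem}{thmHomological}\label{the:homological}
Let $G$ be any group with a finite model for $\eub{G}$. Then every automorphism $\Phi$ of $G$ is
$\det$-finite, and
\[
\rho^{(2)}(\Phi)=\sum_{n\ge0}(-1)^n\cdot\ln\det\bigl(1-T\mid H_n^{(2)}(G;\ell^2\Gamma)\bigr).
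\]
\end{restatable*}

This rests on two short lemmas. A rotational symmetry forces $\det(1-T)\ge1$
(Lemma~\ref{lem:rotation}), which removes the first difficulty. Operators intertwined by a weak
isomorphism have equal determinants, even if the weak isomorphism has determinant zero
(Lemma~\ref{lem:intertwining}). This lets us pass from chains to homology and removes the
second. The formula also shows why only flexible vertices contribute in Theorem~\ref{the:main}.
Every other stabiliser either has no $L^2$-homology, or has a power of $T$ acting on its
$L^2$-homology with norm at most one.

The proof in~\cite{HL} first develops $L^2$-torsion for self-equivalences of general
$G$-spaces. It uses equivariant Whitehead torsion to see that this is well defined, and obtains
a sum formula by rectifying homotopy commutative diagrams. It then carries $\det$-finiteness
from the stabilisers up to $G$, using soficity of the flexible groups and Wegner's vanishing
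theorem~\cite{Weg}. None of these steps occurs below. We use the same facts about the JSJ tree
and about finite models as~\cite{HL}, and the same division of its vertices into three types.
Otherwise we need only textbook properties of $L^2$-invariants and the existence of the Brown
measure. The whole proof is in Sections~\ref{sec:basics} to~\ref{sec:computation}.

Hughes and L\"uck also prove the following formula for groups. Here we keep their induction over
cells. The simplification lies in homotopy invariance for groups with torsion, where one
inequality replaces equivariant Whitehead torsion and the passage to Weyl groups.

\begin{restatable*}[Hughes--L\"uck]{theorem}{thmGroups}\label{the:groups}
Let $G$ satisfy the Determinant Conjecture. Let $X$ be a finite $G$-$CW$-complex such that $X^K$
is contractible for all finite $K\subseteq G$. Assume that every cell stabiliser $G_\sigma$ is
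$L^2$-acyclic and has a finite model for $\eub{G_\sigma}$. Then the same holds for $G$, and
\[
\rho^{(2)}(G)=\sum_{\sigma\in G\backslash X}(-1)^{\dim\sigma}\cdot\rho^{(2)}(G_\sigma).
\]
\end{restatable*}

\subsection{Earlier work}
A homological formula for mapping tori, under a determinant class hypothesis, is
in~\cite[Theorem~3.106]{Lueck}. The point of Theorem~\ref{the:homological} is that no such
hypothesis is needed. We take the rotation argument from
Deninger~\cite[proof of Proposition~5]{Den}, who uses it in $L^\infty(\Omega)\rtimes\IZ$ and
refers to Dykema and Schultz. Clay~\cite{Clay1,Clay2} studied $\det(1-T)$ and the Brown measure
for free-by-cyclic groups. Lemma~\ref{lem:intertwining} can also be deduced from the invariant
subspace theorem of Haagerup and Schultz~\cite{HS}, but we give an elementary proof.

Regarding $L^2$-torsion as an additive function of modules follows Li and Thom~\cite{LT}. For
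other combination formulas see Okun--Schreve~\cite{OS} and the chain level treatment of Li,
L\"oh, Moraschini, Sauer, and Uschold~\cite[\S4.2.4]{LLMSU}. Lemma~\ref{lem:permutation} extends
to permutation modules Schick's observation~\cite{Sch} that the Determinant Conjecture forces
invertible matrices to have determinant one.

\tableofcontents

\section{Basics about determinants}\label{sec:basics}

Fix a group $\Gamma$. A \emph{Hilbert module} is a closed subspace of some $(\ell^2\Gamma)^r$
which is invariant under the left $\Gamma$-action. Morphisms are bounded $\Gamma$-maps, and
$\tr$ is the von Neumann trace. A \emph{weak isomorphism} is an injective morphism with dense
image. Quotients are identified with orthogonal complements. Hilbert chain complexes have finite
length, and their homology is $H_n^{(2)}(C_*)=\ker c_n/\overline{\im c_{n+1}}$.

The Fuglede--Kadison determinant $\det(x)\in[0,\infty)$ of a morphism $x$ is given by
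\begin{equation}\label{eq:det}
2\cdot\ln\det(x)=\inf_{\delta>0}\tr\ln(x^*x+\delta).
\end{equation}
It is zero if $x$ has a kernel. The determinant used in~\cite{Lueck} is
${\det}'(x)=\det(x|_{(\ker x)^\perp})$. A Hilbert chain complex is \emph{$\det$-$L^2$-acyclic}
if its homology vanishes and ${\det}'(c_n)>0$ for all $n$. Its \emph{$L^2$-torsion} is then
\[
\rho^{(2)}(C_*)=-\sum_n(-1)^n\cdot\ln{\det}'(c_n).
\]
For a finite proper $\Gamma$-$CW$-complex one takes the $\ell^2$-completion of the cellular
chain complex, with the cells as orthonormal basis. We use three standard facts.

\begin{itemize}
\item[(D1)] \cite[Theorem~3.14]{Lueck} For endomorphisms $x,y$ of $V$ we have
$\det(xy)=\det(x)\det(y)$ and $\det(x^*)=\det(x)$. If $x$ preserves a Hilbert submodule $U$,
then $\det(x)=\det(x\mid U)\cdot\det(x\mid V/U)$. Both $\det$ and ${\det}'$ are unchanged by
induction to a larger group.

\item[(D2)] \cite[Theorem~3.35~(1)]{Lueck} Let $C_*$ be a Hilbert subcomplex of $D_*$. If two of
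$C_*$, $D_*$, $D_*/C_*$ are $\det$-$L^2$-acyclic, then so is the third, and
$\rho^{(2)}(D_*)=\rho^{(2)}(C_*)+\rho^{(2)}(D_*/C_*)$.

\item[(D3)] \cite{Brown}, see also~\cite[Section~2]{Den}. For every endomorphism $x$ there is a
finite positive measure $\mu_x$ on its spectrum, the \emph{Brown measure}, such that
$\ln\det(\lambda-x)=\int\ln|\lambda-z|\,d\mu_x(z)$ for all $\lambda\in\IC$.
\end{itemize}

\begin{lemma}[Intertwining]\label{lem:intertwining}
Let $a\colon V\to W$ be a weak isomorphism. Let $y$ and $x$ be endomorphisms of $V$ and $W$ with
$xa=ay$. Then $\det(x)=\det(y)$.
\end{lemma}

\begin{proof}
By polar decomposition we may assume that $V=W$ and that $a$ is positive and injective. For
$\epsilon>0$ put
\[
y_\epsilon=(a+\epsilon)\,y\,(a+\epsilon)^{-1}=x+(y-x)\cdot\epsilon(a+\epsilon)^{-1}.
\]
Since $a$ is injective, the selfadjoint contractions $\epsilon(a+\epsilon)^{-1}$ tend strongly
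to zero as $\epsilon\to0$. Hence $y_\epsilon^*y_\epsilon$ is uniformly bounded and tends
strongly to $x^*x$. Fix $\delta>0$. Approximating $s\mapsto\ln(s+\delta)$ uniformly by
polynomials, we obtain
\[
2\ln\det(y)=2\ln\det(y_\epsilon)\le\tr\ln(y_\epsilon^*y_\epsilon+\delta)
\xrightarrow{\ \epsilon\to0\ }\tr\ln(x^*x+\delta).
\]
So $\det(y)\le\det(x)$ by~\eqref{eq:det}. The same argument for $y^*a=ax^*$ gives the opposite
inequality.
\end{proof}

\begin{lemma}[Hopf formula]\label{lem:Hopf}
Let $y$ be a chain endomorphism of a Hilbert chain complex $C_*$ with $\det(y\mid C_n)>0$ for
all $n$. Then
\[
\sum_n(-1)^n\cdot\ln\det(y\mid C_n)=\sum_n(-1)^n\cdot\ln\det\bigl(y\mid H_n^{(2)}(C_*)\bigr).
\]
\end{lemma}

\begin{proof}
Put $B_n=\overline{\im c_{n+1}}$. The differential induces a weak isomorphism
$C_n/\ker c_n\to B_{n-1}$ which commutes with $y$. By (D1) and Lemma~\ref{lem:intertwining},
\[
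\det(y\mid C_n)=\det(y\mid B_n)\cdot\det\bigl(y\mid H_n^{(2)}(C_*)\bigr)\cdot\det(y\mid B_{n-1}).
\]
All factors are therefore positive, and the outer ones cancel in the alternating sum of
logarithms.
\end{proof}

\section{\texorpdfstring{$L^2$}{L2}-torsion of an automorphism as a Lefschetz number}
\label{sec:Lefschetz}

Let $\Gamma=G\rtimes_\Phi\IZ$, with projection $\varphi\colon\Gamma\to\IZ$. Let $t\in\Gamma$
satisfy $\varphi(t)=1$.

Call a $\IC\Gamma$-module $M$ \emph{admissible} if it is of type $FP$ over $\IC G$, that is, if
it has a finite resolution $P_*$ by finitely generated projective $\IC G$-modules. Realise each
$P_n$ as a direct summand of some $\IC G^r$. Then
\[
C_*=\ell^2\Gamma\otimes_{\IC G}P_*
\]
is a Hilbert chain complex. We write $H_n^{(2)}(M)$ for its homology. For the trivial module
$M=\IC$ this is $H_n^{(2)}(G;\ell^2\Gamma)$.

For $\gamma\in\Gamma$, lift the map $m\mapsto\gamma m$ to a $\IC$-linear chain map
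$f_\gamma\colon P_*\to P_*$ with $f_\gamma(gp)=\gamma g\gamma^{-1}f_\gamma(p)$ for $g\in G$.
Define a chain map
\[
T_\gamma\colon C_*\to C_*,\qquad \xi\otimes p\mapsto\xi\gamma^{-1}\otimes f_\gamma(p).
\]
It is given by matrices over $\IC\Gamma$, so it is a morphism. Projective resolutions and lifts
are unique up to chain homotopy. Hence $H_n^{(2)}(M)$ and the operators $T_\gamma$ on it are
independent of all choices up to canonical isomorphism. On homology we have
$T_\gamma T_{\gamma'}=T_{\gamma\gamma'}$. We also have $T_g=\id$ for $g\in G$, as we may take
$f_g(p)=gp$. So the action of $T:=T_t$ on $H_n^{(2)}(M)$ does not depend on the choice of $t$.

\begin{lemma}[Rotation]\label{lem:rotation}
Let $V$ be $C_n$ or $H_n^{(2)}(M)$, and let $\mu$ be the Brown measure of $T$ on $V$. Then
\[
\ln\det(1-T\mid V)=\int\ln\max\{1,|z|\}\,d\mu(z).
\]
In particular $\det(1-T\mid V)\ge1$, with equality if $T$ has spectral radius at most one
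on~$V$.
\end{lemma}

\begin{proof}
For $\zeta\in S^1$ let $U$ be the unitary operator on $(\ell^2\Gamma)^r$ given in each
coordinate by $\gamma\mapsto\zeta^{\varphi(\gamma)}\gamma$. It commutes with right
multiplication by matrices over $\IC G$. So it defines a unitary automorphism of the complex
$C_*$ and preserves $V$. It commutes with each left translation up to a scalar, and it fixes the
$r$ standard generators, which compute the trace. Hence conjugation by $U$ is a trace preserving
$*$-automorphism of the endomorphism algebra of $V$.

The definition of $T$ gives $U^{-1}TU=\zeta T$. Therefore, by (D3),
\[
\ln\det(1-T)=\ln\det(1-\zeta T)=\int\ln|\overline{\zeta}-z|\,d\mu(z).
\]
Now average over $\zeta\in S^1$. Fubini's theorem applies because the integrand is bounded
above, and the average of $\ln|\overline{\zeta}-z|$ is $\ln\max\{1,|z|\}$.
\end{proof}

By Lemmas~\ref{lem:rotation} and~\ref{lem:Hopf}, every admissible module $M$ determines a real
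number
\begin{equation}\label{eq:L}
L_\Gamma(M):=\sum_n(-1)^n\ln\det(1-T\mid C_n)
=\sum_n(-1)^n\ln\det\bigl(1-T\mid H_n^{(2)}(M)\bigr).
\end{equation}
The second expression shows that it is independent of $P_*$, $t$, and $f_t$. The next theorem
says that $\rho^{(2)}(\Phi)=L_\Gamma(\IC)$.

\thmHomological

\begin{proof}
Choose $t$ with $tgt^{-1}=\Phi(g)$. Let $X$ be any finite model for $\eub{G}$, and let
$f\colon X\to X$ be any cellular map with $f(gx)=\Phi(g)f(x)$. The mapping telescope $Y$ is the
quotient of $\Gamma\times_GX\times[0,1]$ by $(\gamma,x,1)\sim(\gamma t^{-1},f(x),0)$.

Since stabilisers in $X$ are finite, its cellular chain complex over $\IC$ is a finite
projective resolution $P_*$ of $\IC$. We let $f_t$ be the chain map induced by $f$. Up to signs,
the Hilbert chain complex of $Y$ is then the mapping cone of $1-T\colon C_*\to C_*$. The skeleta
of $X$ filter this cone, with quotients
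\[
C_n\xrightarrow{\ 1-T\ }C_n\qquad\text{in degrees $n+1$ and $n$.}
\]
By Lemma~\ref{lem:rotation} this map and its adjoint have positive determinant, so both are
injective. The $n$-th quotient is thus $\det$-$L^2$-acyclic with torsion
$(-1)^n\ln\det(1-T\mid C_n)$. By (D1) this number is unaffected by rescaling the orbits of cells
of $X$. Now (D2) shows that $Y$ is $\det$-$L^2$-acyclic with torsion $L_\Gamma(\IC)$.
\end{proof}

\begin{corollary}[Vanishing]\label{cor:vanishing}
Let $G$ have a finite model for $\eub{G}$. If $G$ is $L^2$-acyclic, or if $\Phi$ has finite
order in $\Out(G)$, then $\rho^{(2)}(\Phi)=0$.
\end{corollary}

\begin{proof}
The complex $C_*$ is the Hilbert sum of the translates of $\ell^2G\otimes_{\IC G}P_*$ by the
powers of $t$. So in the first case $H_*^{(2)}(G;\ell^2\Gamma)=0$.

In the second case some $s\in\Gamma$ with $\varphi(s)=k\ge1$ centralises $G$, and we may take
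$f_s=\id$. Then $T_s$ is coordinatewise right multiplication by $s^{-1}$, which is an isometry
of $C_n$. On homology $T^k=T_s$ therefore has norm at most one. By Lemma~\ref{lem:rotation}
every term in Theorem~\ref{the:homological} vanishes.
\end{proof}

\begin{lemma}[Main properties of $L_\Gamma$]\label{lem:properties}\
\begin{enumerate}
\item \emph{Sum formula}\\
If $0\to M'\to M\to M''\to0$ is an exact sequence of admissible modules, then
$L_\Gamma(M)=L_\Gamma(M')+L_\Gamma(M'')$.

\item \emph{Induction}\\
Let $\Lambda\subseteq\Gamma$ be a subgroup with $\varphi(\Lambda)=\IZ$ such that
$H=\Lambda\cap G$ has a finite model for $\eub{H}$. Then $\IC[\Gamma/\Lambda]$ is admissible,
and $L_\Gamma(\IC[\Gamma/\Lambda])=L_\Lambda(\IC)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The horseshoe lemma gives an exact sequence of resolutions $0\to P'_*\to P_*\to P''_*\to0$
with $P_n=P_n'\oplus P_n''$. Choose $f_t$ on $P'_*$, and extend it degree by degree over the
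projective summands $P_n''$, using exactness of $P_*\to M\to0$. The map induced on $P''_*$ lifts
the action of $t$ on $M''$. Now $1-T$ is block triangular on each $C_n$, and (D1) applies.

(2) We may choose $t\in\Lambda$. Let $Q_*$ be a finite projective $\IC H$-resolution of $\IC$,
with lift $f_t$. Since $\Gamma/\Lambda=G/H$, the complex $\IC G\otimes_{\IC H}Q_*$ resolves
$\IC[\Gamma/\Lambda]$, with lift $g\otimes q\mapsto tgt^{-1}\otimes f_t(q)$. The resulting
operator $T$ on $\ell^2\Gamma\otimes_{\IC H}Q_*$ is induced from the one on
$\ell^2\Lambda\otimes_{\IC H}Q_*$. Apply (D1).
\end{proof}

Let $X$ be a finite $G$-$CW$-complex. Suppose that the action extends to an action of $\Gamma$
which permutes the cells and is trivial on $G\backslash X$. Then $\Gamma$ and $G$ have the same
orbits, and the stabiliser $\Gamma_\sigma$ of a cell $\sigma$ fixes it pointwise. In particular
$\varphi(\Gamma_\sigma)=\IZ$. Thus $\Gamma_\sigma=G_\sigma\rtimes_{\Phi_\sigma}\IZ$ for an
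automorphism $\Phi_\sigma$, which is well defined in $\Out(G_\sigma)$.

\begin{proposition}[Combination formula for automorphisms]\label{pro:combination}
In this situation, suppose that $X$ is $\IC$-acyclic and that $G$ and all $G_\sigma$ have finite
classifying spaces for proper actions. Then
\[
\rho^{(2)}(\Phi)=\sum_{\sigma\in G\backslash X}(-1)^{\dim\sigma}\cdot\rho^{(2)}(\Phi_\sigma).
\]
\end{proposition}

\begin{proof}
The augmented cellular chain complex of $X$ is an exact sequence of $\IC\Gamma$-modules
\[
0\to M_d\to\cdots\to M_0\to\IC\to0,\qquad
M_n=\bigoplus_{\sigma\in G\backslash X,\ \dim\sigma=n}\IC[\Gamma/\Gamma_\sigma].
\]
Break it into short exact sequences. All their terms are admissible, because type $FP$ passes
from two terms of a short exact sequence to the third. Lemma~\ref{lem:properties} gives
$L_\Gamma(\IC)=\sum_\sigma(-1)^{\dim\sigma}L_{\Gamma_\sigma}(\IC)$. By
Theorem~\ref{the:homological} this is the claim.
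\end{proof}

\section{Computation for one-ended relatively hyperbolic groups}\label{sec:computation}

Let $G$ be hyperbolic and one-ended relative to a finite collection $\calp$ of virtually
polycyclic groups. Let $\Aut(G;\calp)$ be the group of automorphisms which send each member of
$\calp$ to a conjugate. A subgroup is \emph{elementary} if it is virtually cyclic or conjugate
into a member of $\calp$. Elementary subgroups are thus virtually polycyclic. We use the
following results of Guirardel and Levitt, see~\cite[Corollary~9.20]{GL17}
and~\cite[Sections~3.3 and~4.1, Proposition~3.4]{GL15}.

\begin{itemize}
\item[(J1)] The canonical JSJ tree $\calt_G$ is a cocompact $G$-tree which is invariant under
$\Aut(G;\calp)$. Its edge stabilisers are elementary, and its vertex stabilisers are relatively
quasiconvex.

\item[(J2)] A non-elementary vertex stabiliser $G_v$ is either \emph{rigid} or \emph{flexible}.
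If it is rigid, then $\calk(\calt_G)$ has finite image in $\Out(G_v)$. If it is flexible, then
it maps with finite kernel onto the fundamental group of a compact hyperbolic $2$-orbifold.
\end{itemize}

The group $G$ and all stabilisers have finite classifying spaces for proper actions, as the
definition of $\rho^{(2)}$ requires. For virtually polycyclic groups this
is~\cite[Example~5.26]{Survey}. Each $G_v$ is, like $G$, hyperbolic relative to finitely many
virtually polycyclic groups, by (J1) and~\cite[Theorem~9.1]{Hru}. Such a group has a finite
classifying space for the family of finite and parabolic subgroups~\cite{MPP}. Every member of
this family has a finite model for proper actions, and hence so does the
group~\cite[Proposition~5.1]{LW}.

\thmMain

\begin{proof}
The automorphism $\Phi$ is $\det$-finite by Theorem~\ref{the:homological}. Since
$\Phi\in\calk(\calt_G)$, the action of $G$ on $\calt_G$ extends to an action of
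$G\rtimes_\Phi\IZ$ which is trivial on $G\backslash\calt_G$.
Proposition~\ref{pro:combination} gives
\[
\rho^{(2)}(\Phi)=\sum_v\rho^{(2)}(\Phi_v)-\sum_e\rho^{(2)}(\Phi_e),
\]
where $v$ and $e$ run over the vertices and edges of $G\backslash\calt_G$.

An infinite elementary stabiliser is amenable, and hence $L^2$-acyclic~\cite{CG}. If a
stabiliser $G_\sigma$ is finite or rigid, then $\Phi_\sigma$ has finite order in
$\Out(G_\sigma)$. By Corollary~\ref{cor:vanishing} only the flexible vertices remain. For these
we have $\rho^{(2)}(\Phi_v)=\rho^{(2)}(G_v\rtimes_{\Phi_v}\IZ)$ by definition, since the mapping
telescope is a finite model for $\eub{(G_v\rtimes_{\Phi_v}\IZ)}$.
\end{proof}

\begin{remark}
The notation $\rho^{(2)}(G_v\rtimes_{\Phi_v}\IZ)$ presupposes that all finite models give the
same number. A flexible group is virtually a free group of finite rank or a surface group. So
$G_v\rtimes_{\Phi_v}\IZ$ is residually finite and satisfies the Determinant
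Conjecture~\cite{Sch}, and Lemma~\ref{lem:invariance} below applies. This plays no role in the
equality $\rho^{(2)}(\Phi)=\sum_{v\in\Flex(G)}\rho^{(2)}(\Phi_v)$.
\end{remark}

\begin{remark}[Powers]
We have $1-T^k=\prod_{\zeta^k=1}(1-\zeta T)$, and all factors have the same determinant. The
operator $T^k$ is induced from the operator belonging to $\Phi^k$, so
$\rho^{(2)}(\Phi^k)=k\cdot\rho^{(2)}(\Phi)$ for $k\ge1$. Hence Theorem~\ref{the:main} determines
$\rho^{(2)}$ on all of $\Aut(G;\calp)$.
\end{remark}

\section{The combination formula for groups}\label{sec:groups}

This section is independent of Sections~\ref{sec:Lefschetz} and~\ref{sec:computation}. Assume
that $G$ satisfies the \emph{Determinant Conjecture}, that is, ${\det}'(A)\ge1$ for every matrix
$A$ over $\IZ G$. By (D1) its subgroups do so too.

By a \emph{permutation module} we mean $\IZ[S]$ for a $G$-set $S$ with finitely many orbits and
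finite stabilisers. The matrix of a $\IZ G$-map between permutation modules has finitely many
$G$-orbits of non-zero entries. So it has boundedly many non-zero entries in each row and
column. The map therefore extends to a morphism of the $\ell^2$-completions, and its adjoint is
again a $\IZ G$-map, given by the transposed matrix.

\begin{lemma}[Permutation modules]\label{lem:permutation}
Every $\IZ G$-map $A\colon\IZ[S]\to\IZ[S']$ of permutation modules satisfies ${\det}'(A)>0$. If
$A$ is bijective, then $\det(A)=1$.
\end{lemma}

\begin{proof}
Let $\pi\colon\IZ G^r\to\IZ[S]$ send the basis to orbit representatives, and let $m$ be the
largest order of a stabiliser in $S$. Then $\pi\pi^*(s)=|G_s|\cdot s$ for $s\in S$, so
$AA^*\le A\pi\pi^*A^*\le m\cdot AA^*$. These operators have a common support, of dimension at
most $r$. Since $\pi^*A^*A\pi$ is a matrix over $\IZ G$, monotonicity of the logarithm gives
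\[
1\le{\det}'(\pi^*A^*A\pi)={\det}'(A\pi\pi^*A^*)\le m^r\cdot{\det}'(A)^2.
\]
Thus ${\det}'(A)\ge m^{-r/2}$, a bound which depends only on $S$.

If $A$ is bijective, then $(A^*A)^k$ is a $\IZ G$-automorphism of $\IZ[S]$ for every $k\in\IZ$.
The bound gives $\det(A)^{2k}\ge m^{-r/2}$ for all $k\in\IZ$, and hence $\det(A)=1$.
\end{proof}

\begin{lemma}[Homotopy invariance]\label{lem:invariance}
An $L^2$-acyclic finite proper $G$-$CW$-complex is $\det$-$L^2$-acyclic, and its $L^2$-torsion
depends only on its $G$-homotopy type.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:permutation}. Let $(D_*,d)$ be the algebraic mapping
cone of a cellular $G$-homotopy equivalence $Y\to Y'$ between two such complexes. It consists of
permutation modules and has a $\IZ G$-chain contraction $h$. The map
$d+h\colon D_{\mathrm{odd}}\to D_{\mathrm{ev}}$ is a $\IZ G$-isomorphism, and the completion of
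$D_*$ has $L^2$-torsion $\ln\det(d+h)$, see~\cite[Lemma~3.41]{Lueck}. This number is zero by
Lemma~\ref{lem:permutation}, and it equals $\rho^{(2)}(Y')-\rho^{(2)}(Y)$ by (D2).
\end{proof}

So if $G$ is $L^2$-acyclic and has a finite model for $\eub{G}$, then all such models have the
same $L^2$-torsion, which is $\rho^{(2)}(G)$.

\thmGroups

\begin{proof}
We follow the blow-up construction of~\cite[Section~3]{HL}, one orbit at a time. Let $E$ be any
model for $\eub{G}$. We claim that for every $G$-subcomplex $A\subseteq X$, the space $E\times A$
is $G$-homotopy equivalent to a finite proper $\det$-$L^2$-acyclic $G$-$CW$-complex $Y$ with
\[
\rho^{(2)}(Y)=\sum_{\sigma\in G\backslash A}(-1)^{\dim\sigma}\cdot\rho^{(2)}(G_\sigma).
\]
This is clear for $A=\emptyset$. Suppose that it holds for $A$, and that $A'$ is obtained from
$A$ by attaching $G/H\times D^n$. Put $F=G\times_H\eub{H}$ for a finite model $\eub{H}$. By (D1)
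it is $\det$-$L^2$-acyclic with torsion $\rho^{(2)}(H)$. Since $E$ is also a model for
$\eub{H}$, we have $E\times G/H\cong G\times_HE\simeq_GF$.

By the gluing lemma and cellular approximation, $E\times A'$ is $G$-homotopy equivalent to
$Y'=Y\cup_q(F\times D^n)$ for some cellular $G$-map $q\colon F\times S^{n-1}\to Y$. The chain
complex of $(Y',Y)$ is that of $F$ shifted by $n$. So (D2) proves the claim for $A'$.

Finally, $E\times X$ is a model for $\eub{G}$ by the hypothesis on fixed point sets. The case
$A=X$ and Lemma~\ref{lem:invariance} give the theorem.
\end{proof}

\begin{remark}[Normalisation]
One may give a cell $e$ the length $|G_e|^{-1/2}$ instead of $1$, as the embedding
in~\cite[Section~2]{HL} does. This changes $\rho^{(2)}(Y)$ by a fixed multiple of
$\sum_{e\in G\backslash Y}(-1)^{\dim e}\ln|G_e|/|G_e|$. That sum depends only on the equivariant
Euler characteristic of $Y$, and it is additive in the induction above. So
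Theorem~\ref{the:groups} holds with either convention. For mapping telescopes the sum is zero.
\end{remark}

\end{document}
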